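\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=.75]{geometry}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\BB{{\cal B}}
\newcommand\CC{{\cal C}}
\newcommand\FF{{\cal F}}
\newcommand\NN{{\mathbb N}}
\newcommand\EE{{\mathbb E}}

\begin{document}
\title{Strong modeling limits as spaces of types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modelings are measurable graphs that represent limits of first order convergent sequences.
Grzesik, Kr\'al' and Mohr [arXiv:2103.10354] showed that, for graphs with bounded tree-width,
such a limit exists and can be chosen to satisfy the strong finitary mass transport principle.
We give a short proof of their theorem:
once the graphs are suitably ordered and colored,
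the space of first order types of vertices is itself the required modeling.
The same proof applies to every class of graphs with bounded expansion.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graph limit theory represents large graphs by analytic objects:
graphons for dense graphs and graphings for graphs with bounded degree, see~\cite{Lov12}.
Ne\v set\v ril and Ossona de Mendez~\cite{NesO16,NesO20} proposed a framework covering both cases.
In it, a sequence of graphs converges
if the probability that random vertices satisfy a given first order formula always converges,
and the limit objects are measurable graphs called \emph{modelings}.
The definitions are in Subsection~\ref{subsec:fo}.

Every first order convergent sequence from a nowhere-dense class has a modeling limit.
This was announced in~\cite{NesO19}, with a proof that was later found to have a gap,
and it was proved in a more general form by Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{BraNO25}.
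A modeling limit may, however, violate the inequalities obtained in finite graphs
by double counting the edges between two sets.
The \emph{strong finitary mass transport principle} asks that these inequalities hold for all measurable sets.

\begin{conjecture}[{Ne\v set\v ril and Ossona de Mendez~\cite[Conjecture 6.1]{NesO19}}]
\label{conj}
If the graphs of a first order convergent sequence belong to a monotone nowhere-dense class,
then some modeling limit of the sequence satisfies the strong finitary mass transport principle.
\end{conjecture}

Such limits were constructed for graphs with bounded tree-depth~\cite{NesO20},
for trees~\cite{NesO16}, for graphs with bounded path-width~\cite{GajHKKKOOT17},
and then for graphs with bounded tree-width.
The purpose of this paper is to give a simple proof of the last result.

\begin{theorem}[Grzesik, Kr\'al' and Mohr~\cite{GrzKM21}]
\label{thm:main}
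For each $k\in\NN$,
every first order convergent sequence of graphs with tree-width at most $k$
has a modeling limit that satisfies the strong finitary mass transport principle.
\end{theorem}

Our proof uses tree-width only to obtain a suitable order of the vertices.
Taking instead the orders of van den Heuvel and Kierstead~\cite{HeuK21},
we obtain Conjecture~\ref{conj} for classes with bounded expansion,
which include planar graphs and all proper minor-closed classes~\cite{NesO12book}.
This extension was suggested in~\cite{GrzKM21} and, as far as we know, has not been proved before.
The general nowhere-dense case is not addressed here.

\begin{theorem}
\label{thm:expansion}
Every first order convergent sequence of graphs from a class with bounded expansion
has a modeling limit that satisfies the strong finitary mass transport principle.
\end{theorem}

The proof in~\cite{GrzKM21} first marks vertices whose removal breaks the graphs into small pieces,
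and reduces the problem to local formulas using the theorems of Hanf and Gaifman.
It then replaces each local type that occurs infinitely often with a copy of $[0,1)^{2k+1}$
and defines the edges by formulas in the coordinates.
An analysis of directed paths in $k$-trees is needed to show that
these edges are well-defined, mutually consistent and acyclic.

We do not construct any edges by hand.
We order the graphs, color them at random, take their ultraproduct, and identify vertices of the same type.
The quotient is a compact metrizable space, and it inherits its edges and its measure from the ultraproduct.
A single quantifier elimination, valid both before and after the identification,
shows that the quotient is a modeling limit,
and mass transport is inherited from double counting in the finite graphs.
No marked vertices or locality theorems are needed,
and vertices of finite and infinite degree are treated alike.
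Apart from elementary probability and measure theory,
the proof of Theorem~\ref{thm:main} relies only on the three textbook facts
on ultraproducts stated in Subsection~\ref{subsec:ultra}.

Several ideas come from earlier work.
The closest in method is the construction of graphings by Elek~\cite{Ele07},
who colors graphs with bounded degree so that nearby vertices get different colors
and uses the space of colored neighborhood types as the limit.
For bounded degree, see also the ultraproduct construction in~\cite[Section~9]{HatLS14}
and the study of ultrafilter extensions in~\cite{Mol24}.
Measures on spaces of types are central to~\cite{NesO20}.
Ultraproducts with Loeb measures are used in~\cite{BraNO25},
where the modeling is an elementary substructure rather than a quotient.
Quantifier elimination in sparse graphs by means of unary functions
is due to Dvo\v r\'ak, Kr\'al' and Thomas~\cite{DvoKT13}, see also~\cite{KazS13};
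we prove the version that we need from scratch.
Our contribution is to show that the elimination remains valid in the space of types,
and that random colors give this space the right measure even when the degrees are unbounded.

Section~\ref{sec:notation} contains the definitions.
We color the finite graphs in Section~\ref{sec:color} and build the modeling in Section~\ref{sec:quotient}.
Theorems~\ref{thm:main} and~\ref{thm:expansion} are derived in Section~\ref{sec:main}.

\section{Notation}
\label{sec:notation}

We write $\NN=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$, and $|G|$ denotes the number of vertices of a graph $G$.
An \emph{ordered graph} is a finite non-empty graph with a linear order on its vertices;
the smallest vertex is its \emph{root}.
For a vertex $x$ and $r\in\NN$,
let $R_r(x)$ consist of the root and of all vertices $y$ such that
$y$ is the smallest vertex of some path from $x$ to $y$ with at most $r$ edges.
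Except for the presence of the root, this is the weak reachability set of Kierstead and Yang~\cite{KieY03}.
Note that $x$ is the largest element of $R_r(x)$, that $R_r(x)\subseteq R_{r+1}(x)$, and
that $R_1(x)$ contains all neighbors of $x$ smaller than $x$.

\begin{proposition}
\label{prop:reach}
The following holds in every ordered graph.
\begin{itemize}
\item[\rm(R1)] If $z\in R_r(x)$ and $y\in R_s(z)$, then $y\in R_{r+s}(x)$.
\item[\rm(R2)] If $y,z\in R_r(x)$ and $y\le z$, then $y\in R_{2r}(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $y\le z$, and there is nothing to prove if $y$ is the root.
Otherwise $z$ is not the root either, and the two witnessing paths concatenate to a walk with smallest vertex $y$.
This walk contains the required path.
\end{proof}

Given $w:\NN\to\NN$, we call an ordered graph $G$ \emph{$w$-sparse} if $|R_r(x)|\le w(r)$ for all $r$ and $x$.
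Such a graph has at most $w(1)|G|$ edges.

\subsection{First order convergence}
\label{subsec:fo}

For a first order formula $\varphi(x_1,\ldots,x_d)$ in the language of graphs and a finite graph $G$,
the \emph{Stone pairing} $\langle\varphi,G\rangle$ is the proportion of $d$-tuples of vertices that satisfy $\varphi$.
Adding an unused free variable does not change it, so we always assume that $d\ge 1$; this also covers sentences.
A sequence $(G_n)_{n\in\NN}$ is \emph{first order convergent}
if $\langle\varphi,G_n\rangle$ converges for every $\varphi$.

A \emph{modeling} is a graph $M$ on a standard Borel space with a probability measure $\mu$ such that,
for every $\varphi$, the set $\varphi(M)\subseteq M^d$ of tuples satisfying $\varphi$ is Borel.
We put $\langle\varphi,M\rangle=\mu^d(\varphi(M))$.
The modeling is a \emph{modeling limit} of $(G_n)_{n\in\NN}$
if $\langle\varphi,G_n\rangle\to\langle\varphi,M\rangle$ for every $\varphi$.
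It satisfies the \emph{strong finitary mass transport principle} if
\[a\mu(A)\le b\mu(B)\]
whenever $a,b$ are non-negative integers and $A,B$ are measurable sets such that
every vertex in $A$ has at least $a$ neighbors in $B$ and
every vertex in $B$ has at most $b$ neighbors in $A$.

\subsection{Ultraproducts}
\label{subsec:ultra}

Fix a non-principal ultrafilter $\omega$ on $\NN$; \emph{almost all} $n$ means all $n$ in some member of $\omega$.
Let $(G_n)_{n\in\NN}$ be finite non-empty structures with a common signature.
Their \emph{ultraproduct} $U$ consists of the sequences $(x_n)_{n\in\NN}$ with $x_n\in G_n$,
two sequences being identified if they agree for almost all $n$.
A relation holds in $U$ if it holds in $G_n$ for almost all $n$.
A set $X\subseteq U^d$ is \emph{internal} if there are sets $X_n\subseteq G_n^d$ such that
$X$ consists of the tuples whose $n$-th entry lies in $X_n$ for almost all $n$.
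We use the following facts; see~\cite{ChaK90} for the first two and~\cite{Loe75,EleS12} for the third.

\begin{itemize}
\item \emph{\L o\'s's Theorem.}
      A tuple satisfies a first order formula in $U$ if and only if
      its $n$-th entry satisfies the formula in $G_n$ for almost all $n$.
      Internal sets may be used as additional relations.
      In particular, sets defined by such formulas, possibly with parameters, are internal.
\item \emph{Saturation.}
      If every finite subfamily of a countable family of internal sets has a common element,
      then so does the whole family.
\item \emph{Loeb measure.}
      There is a complete probability measure $\lambda_d$ on $U^d$ such that
      every internal set $X$ is measurable and $\lambda_d(X)=\lim_\omega |X_n|/|G_n|^d$.
      For every measurable set $Z$ and every $\varepsilon>0$,
      there are internal sets $X\subseteq Z\subseteq X'$ with $\lambda_d(X'\setminus X)\le\varepsilon$.
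\end{itemize}

\section{Coloring step}
\label{sec:color}

The colors will prevent too many vertices from having the same type.
We obtain them by randomizing the usual greedy coloring along weak reachability sets, cf.~\cite{Zhu09}.

\begin{lemma}
\label{lm:color}
For all $w:\NN\to\NN$ and $r\in\NN$, there is $m\in\NN$ such that
every $w$-sparse ordered graph $G$ has a coloring $c:V(G)\to[m]$ with the following properties.
\begin{itemize}
\item[\rm(C1)] The coloring is injective on $R_r(x)$ for every vertex $x$.
\item[\rm(C2)] It is injective on $R_r(x)\cup R_r(y)$ for all but at most $|G|^2/r$ pairs $(x,y)$.
\item[\rm(C3)] Let $X,Y\subseteq V(G)$ and $a,b\ge 0$.
      If every vertex in $X$ has at least $a$ neighbors in $Y$ and
      every vertex in $Y$ sees at most $b$ colors on its neighbors in $X$,
      then $a|X|\le b|Y|+b|G|/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $q\in\NN$ with $rw(r)^2/q+2rw(1)/\sqrt q<1$, and let $m=w(2r)+q$.
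Color the vertices in increasing order,
choosing the color of $x$ uniformly at random among those not used on $R_{2r}(x)\setminus\{x\}$.
Then (C1) holds by (R2).
At least $q$ colors are available at each step,
so any two distinct vertices get the same color with probability at most $1/q$.

Hence the expected number of exceptional pairs in (C2) is at most $w(r)^2|G|^2/q$.
Let $\tau(y)$ be the number of ordered pairs of distinct neighbors of $y$ with the same color.
Then
\[\EE\sum_y\sqrt{\tau(y)}\le\sum_y\sqrt{\EE\,\tau(y)}\le\sum_y\frac{\deg(y)}{\sqrt q}\le\frac{2w(1)|G|}{\sqrt q}.\]
By Markov's inequality and the choice of $q$,
some outcome satisfies both (C2) and $\sum_y\sqrt{\tau(y)}\le|G|/r$.

We check (C3) for this outcome.
If $j\ge1$ neighbors of $y$ share a color, then $(j-1)^2\le j(j-1)\le\tau(y)$, so $j\le 1+\sqrt{\tau(y)}$.
Counting the adjacent pairs in $X\times Y$ gives
\[a|X|\le\sum_{y\in Y}b\left(1+\sqrt{\tau(y)}\right)\le b|Y|+b|G|/r.\qedhere\]
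\end{proof}

\section{Quotient step}
\label{sec:quotient}

Both theorems from the introduction will follow from the next one.

\begin{theorem}
\label{thm:quotient}
Let $w:\NN\to\NN$, and let $(G_n)_{n\in\NN}$ be a first order convergent sequence of graphs,
each of which can be ordered to be $w$-sparse.
Then the sequence has a modeling limit that satisfies the strong finitary mass transport principle.
\end{theorem}

\begin{proof}
Equip each $G_n$ with such an order and, for every $r\in\NN$,
with unary relations for the color classes of a coloring $c_r$ given by Lemma~\ref{lm:color}.
The number of colors of $c_r$ does not depend on $n$, so these structures have a common countable signature.
Let $U$ be their ultraproduct.
The relation $y\in R_r(x)$ is given by a first order formula, which we use to define it in $U$.
By \L o\'s's Theorem, the bounds $|R_r(x)|\le w(r)$ and the properties (R1), (R2) and (C1) hold in $U$.

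\medskip
\textbf{Vertex set and measure.}
Let $\BB$ be the countable Boolean algebra of subsets of $U$ that are definable without parameters;
the defining formulas may use the edges, the order and the colors.
The \emph{type} of $x\in U$ is $\pi(x)=\{P\in\BB:x\in P\}$.
Note that $\pi(x)$ determines $c_r(x)$ for every $r$.
The vertex set of our modeling is
\[M=\pi(U)\subseteq\{0,1\}^{\BB}.\]
By saturation, $M$ is closed in the product topology.
So it is compact and metrizable, and in particular a standard Borel space.
The sets $\pi(P)$ with $P\in\BB$ form a base of clopen sets, and $\pi^{-1}(\pi(P))=P$.
Hence $\pi$ is measurable, and we define $\mu(A)=\lambda_1(\pi^{-1}(A))$.
Applying $\pi$ to tuples coordinatewise, we have
\begin{equation}
\mu^d(A)=\lambda_d(\pi^{-1}(A))\qquad\mbox{for every Borel set $A\subseteq M^d$.}
\label{eq:push}
\end{equation}
Indeed, this holds for the boxes $\pi(P_1)\times\cdots\times\pi(P_d)$,
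which are closed under intersection and generate the Borel sets.

\medskip
\textbf{Maps and edges.}
For $r\in\NN$, $j\in[w(r)]$ and $x\in U$,
let $f_{r,j}(x)$ be the $j$-th smallest element of $R_r(x)$, or $x$ if $|R_r(x)|<j$.
The map $\rho=f_{1,1}$ is constant, since it sends every vertex to the root.
Let $\FF$ be the set of all compositions of the maps $f_{r,j}$, including the identity.
By (R1), for each $u\in\FF$ and all sufficiently large $r$, we have $u(x)\in R_r(x)$ for every $x\in U$.

Every $u\in\FF$ is definable, so $\BB$ is closed under images and preimages under $u$.
Closure under preimages shows that $u(\pi(x)):=\pi(u(x))$ is a well-defined continuous map on $M$.
Let $L$ be the signature with a function symbol for each $u\in\FF$, a unary \emph{predicate} for each $P\in\BB$,
and no other symbols; in particular, the order is not in $L$.
Both $U$ and $M$ are $L$-structures, with $P$ interpreted in $M$ as $\pi(P)$.

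Let $E_j\in\BB$ be the set of all $x\in U$ adjacent to $f_{1,j}(x)$.
Adjacency in $U$ is expressed by the $L$-formula
\begin{equation}
\bigvee_{j\in[w(1)]}\Bigl(\bigl(E_j(x)\wedge f_{1,j}(x)=y\bigr)\vee\bigl(E_j(y)\wedge f_{1,j}(y)=x\bigr)\Bigr),
\label{eq:edge}
\end{equation}
and we define adjacency in $M$ by the same formula.

\medskip
\textbf{Properties of the projection.}
We claim the following for all $u,v\in\FF$, $P\in\BB$ and $x,y\in U$.
\begin{itemize}
\item[(P1)] We have $u(x)=v(x)$ if and only if $u(\pi(x))=v(\pi(x))$.
\item[(P2)] The map $\pi$ sends $P\cap u^{-1}(y)$ onto $\pi(P)\cap u^{-1}(\pi(y))$.
\item[(P3)] For each $j\in\NN$, if one of the two sets in (P2) has at least $j$ elements, then so does the other.
\end{itemize}

For (P1), choose $r$ with $u(x),v(x)\in R_r(x)$.
If these two vertices are distinct, then they have different colors by (C1), and so different types.
The converse is trivial.

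For (P2), it is clear that $\pi$ sends the first set into the second.
Let $\pi(x')$ belong to the second set, i.e., $x'\in P$ and $u(x')$ has the same type as $y$.
For every $Q\in\pi(x')$, the set $u(Q)\in\BB$ contains $u(x')$, and so it contains $y$.
Thus the internal sets $Q\cap u^{-1}(y)$ with $Q\in\pi(x')$ are non-empty.
They form a countable family closed under finite intersections, so they have a common element by saturation.
This element lies in $P\cap u^{-1}(y)$ and has type $\pi(x')$.

One direction of (P3) follows from (P2).
For the other, suppose that $P\cap u^{-1}(y)$ has at least $j$ elements.
By \L o\'s's Theorem, it has an $i$-th smallest element for every $i\in[j]$.
These $j$ elements have distinct types, because the property
``$x$ is the $i$-th smallest element of $P\cap u^{-1}(u(x))$'' is definable without parameters.

By \eqref{eq:edge} and (P1), the graph $M$ has no loops. By \eqref{eq:edge} and (P2), we also have:
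\begin{itemize}
\item[(P4)] The map $\pi$ sends the set of neighbors of $x$ onto the set of neighbors of $\pi(x)$.
\end{itemize}

\medskip
\textbf{Quantifier elimination.}
Call two $L$-formulas \emph{equivalent} if they are equivalent both in $U$ and in $M$.
We show that every $L$-formula is equivalent to a quantifier-free one.

A Boolean combination of predicates of $x$ is equivalent to a single predicate of $x$.
So is each of the formulas
\begin{equation}
P(u(x)),\qquad u(x)=v(x),\qquad \exists^{\ge j}z\,\bigl(P(z)\wedge u(z)=x\bigr).
\label{eq:unary}
\end{equation}
Indeed, each defines a set $Q\in\BB$ in $U$, and it defines $\pi(Q)$ in $M$
by the definition of $u$ on $M$, by (P1) and by (P3), respectively.

Fix a non-empty tuple $\bar y=(y_1,\ldots,y_d)$ of variables; $t,t_1,t_2,\ldots$ will denote terms in $\bar y$.
A formula $\theta(z,\bar y)$ is \emph{plain} if it is a Boolean combination of
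formulas $P(z)$, formulas $z=t$, and atomic formulas in $\bar y$.
So no function is applied to $z$.
We start with a special case.
\begin{itemize}
\item[$(*)$] \emph{If $\theta(z,\bar y)$ is plain and $h\in\FF$, then
$\exists z\,\bigl(h(z)=z'\wedge\theta(z,\bar y)\bigr)$ is equivalent to a plain formula $\theta'(z',\bar y)$.}
\end{itemize}
Using the disjunctive normal form and moving literals without $z$ outside the quantifier,
we may assume that $\theta$ is a conjunction of literals containing $z$.
If one of them is $z=t$, we take $\theta'$ to be $z'=h(t)\wedge\theta(t,\bar y)$.
Otherwise, $\theta$ is equivalent to $P(z)\wedge z\ne t_1\wedge\cdots\wedge z\ne t_s$
for some $P\in\BB$ and $s\ge0$.
The required $z$ then exists if and only if, for some $j\in[s+1]$,
\begin{itemize}
\item at least $j$ elements $z$ satisfy $P(z)\wedge h(z)=z'$, and
\item the terms $t_i$ satisfying $P(t_i)\wedge z'=h(t_i)$ take fewer than $j$ distinct values.
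\end{itemize}
The first condition is equivalent to a predicate of $z'$, see \eqref{eq:unary}.
The second is a Boolean combination of the formulas $P(t_i)$, $z'=h(t_i)$ and $t_i=t_{i'}$.
This proves $(*)$.

We turn to the general case.
By induction on formulas, it suffices to treat $\exists x\,\varphi(x,\bar y)$ with $\varphi$ quantifier-free.
An atomic formula containing $x$ either has the form $u(x)=t$, or
appears in \eqref{eq:unary} and can be replaced with a predicate of $x$.
By the disjunctive normal form, we may therefore assume that $\varphi$ is
\[P(x)\wedge\theta_1(u_1(x),\bar y)\wedge\cdots\wedge\theta_\ell(u_\ell(x),\bar y),\]
where each $\theta_i$ is plain and $u_i\in\FF$.
Let $u_0$ be the identity, and choose $r$ such that $u_i(x)\in R_r(x)$ for all $i$ and all $x\in U$.

Given $x\in U$, sort $u_0(x),\ldots,u_\ell(x)$ in non-increasing order, starting with $u_0(x)=x$.
By (R2), each later entry is the image of the preceding one under one of the maps $f_{2r,j}$.
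There are finitely many choices of the sorting permutation and of these maps,
and the set of all $x$ for which a given choice works belongs to $\BB$.
Splitting $P$ into finitely many sets and treating each separately,
we may thus assume, after renumbering, that there are $h_1,\ldots,h_\ell\in\FF$ with
\[u_i(x)=h_i(u_{i-1}(x))\qquad\mbox{for all $x\in P$ and $i\in[\ell]$.}\]
Applying $\pi$ shows that the same identities hold on $\pi(P)$.
Let $\psi_0(z,\bar y)$ be $P(z)$, and for $i\in[\ell]$ let $\psi_i(z',\bar y)$ be
\[\theta_i(z',\bar y)\wedge\exists z\,\bigl(h_i(z)=z'\wedge\psi_{i-1}(z,\bar y)\bigr).\]
In both structures, $\psi_i$ says that $z'=u_i(x)$ for some $x$
satisfying $P(x)$ and $\theta_j(u_j(x),\bar y)$ for all $j\le i$.
Since $\rho$ is constant, $\exists x\,\varphi$ is equivalent to
$\exists z\,\bigl(\rho(z)=\rho(y_1)\wedge\psi_\ell(z,\bar y)\bigr)$.
By $(*)$ and induction on $i$, each $\psi_i$ is equivalent to a plain formula.
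One more use of $(*)$, with $\rho(y_1)$ substituted for $z'$, removes the last quantifier.

\medskip
\textbf{Stone pairings.}
Let $\varphi(x_1,\ldots,x_d)$ be a formula in the language of graphs.
We view it as an $L$-formula through \eqref{eq:edge}, and take an equivalent quantifier-free formula $\psi$.
In $M$, predicates are clopen and functions are continuous, so atomic formulas define closed sets.
Hence $\varphi(M)=\psi(M)$ is Borel, and $M$ is a modeling.

Let $r$ be so large that every term $u(x_i)$ of $\psi$ always takes its value in $R_r(x_i)$.
Let $Z_r\subseteq U^d$ be the internal set of tuples $\bar x$ such that
$c_r$ is not injective on $R_r(x_1)\cup\cdots\cup R_r(x_d)$.
By (C1) and (C2), we have $\lambda_d(Z_r)\le d^2/r$.
If $\bar x\notin Z_r$, then $\pi$ is injective on the values of the terms of $\psi$ at $\bar x$,
so every atomic subformula of $\psi$ has the same truth value at $\bar x$ and at $\pi(\bar x)$.
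Therefore $\varphi(U)$ and $\pi^{-1}(\varphi(M))$ agree outside $Z_r$.
As $r$ can be arbitrarily large, these two sets have the same measure.
By \eqref{eq:push}, \L o\'s's Theorem and the convergence of the sequence,
\[\langle\varphi,M\rangle=\lambda_d(\varphi(U))=\lim_\omega\,\langle\varphi,G_n\rangle
  =\lim_{n\to\infty}\langle\varphi,G_n\rangle.\]
So $M$ is a modeling limit of $(G_n)_{n\in\NN}$.

\medskip
\textbf{Mass transport.}
Let $A,B\subseteq M$ and $a,b$ be as in the definition of the strong finitary mass transport principle,
and let $r\in\NN$.
Choose internal sets $X\subseteq\pi^{-1}(A)$ and $Y'\supseteq\pi^{-1}(B)$ with
\[\lambda_1(X)\ge\mu(A)-1/r\qquad\mbox{and}\qquad\lambda_1(Y')\le\mu(B)+1/r.\]
Let $Y$ be the internal set of those $y\in Y'$ that see at most $b$ colors of $c_r$ on their neighbors in $X$.

If $\pi(y)\in B$, then by (P4) the neighbors of $y$ in $X$ have at most $b$ types, and so at most $b$ colors.
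Hence $\pi^{-1}(B)\subseteq Y$.
By (P4) again, every $x\in X$ has at least $a$ neighbors in $\pi^{-1}(B)$, and so in $Y$.
By \L o\'s's Theorem,
sets $X_n$ and $Y_n$ representing $X$ and $Y$ satisfy the assumptions of (C3) for almost all $n$.
Dividing the conclusion of (C3) by $|G_n|$ and taking the limit along $\omega$, we get
\[a\bigl(\mu(A)-1/r\bigr)\le a\lambda_1(X)\le b\lambda_1(Y)+b/r\le b\bigl(\mu(B)+2/r\bigr).\]
Letting $r\to\infty$ yields $a\mu(A)\le b\mu(B)$.
\end{proof}

\section{Graphs with bounded tree-width or bounded expansion}
\label{sec:main}

It remains to supply the orders.
For tree-width, the following argument is standard; see~\cite{GroKRSS18} for a sharper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph $G$ with tree-width at most $k$ is a subgraph of a $k$-tree.
Restricting the $k$-tree and its order of construction to $V(G)$,
we get an ordered graph $H\supseteq G$ in which
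the smaller neighbors of each vertex form a clique with at most $k$ vertices.
Give $G$ the same order.

Suppose that $y\in R_r(x)$ in $G$ and that $y$ is not the root.
Among the paths from $x$ to $y$ in $H$ with smallest vertex $y$, take a shortest one; it has at most $r$ edges.
No inner vertex is larger than both of its neighbors on the path,
as these would be adjacent and the path could be shortened.
Since the path ends at its smallest vertex, it is decreasing.
At most $1+k+\cdots+k^r\le(k+1)^r$ decreasing paths of $H$ with at most $r$ edges start at $x$.
So $G$ is $w$-sparse for $w(r)=1+(k+1)^r$, and Theorem~\ref{thm:quotient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
In an ordered graph, a vertex $y\le x$ is \emph{strongly $r$-reachable} from $x$
if there is a path from $x$ to $y$ with at most $r$ edges on which all vertices other than $y$ are at least $x$.
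Van den Heuvel and Kierstead~\cite{HeuK21} proved that
for every class $\CC$ with bounded expansion there is $g:\NN\to\NN$ with the following property:
each graph in $\CC$ has a single order in which, for all $r$ and $x$,
at most $g(r)$ vertices (including $x$) are strongly $r$-reachable from $x$.

Take such an order.
As in~\cite{KieY03}, cut a path witnessing $y\in R_r(x)$
at each vertex that is smaller than all vertices preceding it.
There are at most $r$ pieces, and each of them witnesses strong $r$-reachability.
So the graphs in $\CC$ are $w$-sparse for $w(r)=1+g(r)^r$, and Theorem~\ref{thm:quotient} applies.
\end{proof}

\end{document}
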